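\documentclass[11pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\opn}[1]{\operatorname{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
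\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\gal}{\mathrm{gal}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Sint}{\Sigma^{\mathrm{int}}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
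\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\DR}{DR}

\title[uFJ periods at every prime]{The $p$-adic interpolation of unitary Friedberg--Jacquet periods at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We interpolate unitary Friedberg--Jacquet periods in finite slope families with no condition on the decomposition of $p$ in the CM field. All weight variables and all but one of the anticyclotomic variables are obtained for arbitrary characters. The remaining variable is obtained for sufficiently ramified characters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anticyclotomic $p$-adic $L$-functions are usually built from automorphic periods: one shows that the integral of a form over a subgroup varies analytically with the form and with a twisting character. When the integral is a cup product in coherent cohomology, this variation is extracted from the ordinary locus or a similar stratum, and that tends to force $p$ to split in the underlying CM field. In this article we treat the unitary Friedberg--Jacquet periods, in any rank, at primes which may be inert or ramified.

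\subsubsection{Unitary Friedberg--Jacquet periods}

These are the periods of cusp forms on $\opn{U}(2n)$ over $\opn{U}(n)\times\opn{U}(n)$. They are expected to compute square roots of central $L$-values; see \cite{ChenGan, LXZ}. The closest earlier results on their $p$-adic variation are the following.
\begin{itemize}
\item Graham \cite{Gra21} interpolates them in Coleman families by higher Coleman theory, with one anticyclotomic variable missing. The prime $p$ is odd, splits completely in the CM field and does not divide its class number.
\item Graham \cite{Gra24} supplies the missing variable by iterating Maass--Shimura operators $p$-adically. Again $p$ is odd and splits completely.
\item On modular curves, the analogous function is that of Bertolini--Darmon--Prasanna \cite{BDP}. Versions at non-split primes are due to Kriz \cite{Kriz} and, for characters ramified at $p$, to Andreatta--Iovita \cite{AI}.
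\end{itemize}
We know of no earlier construction for $n\geq 2$ at a prime which is not totally split.

\subsection{Statement of the results}

Let $F$ be a CM field with maximal totally real subfield $F^+$, and let $p$ be any prime. We identify $\mathbb{C}$ with $C=\mathbb{C}_p$. Fix a CM type $\Psi$ and $\tau_0\in\Psi$, and let $\fp\mid p$ be the prime of $F$ induced by $\tau_0$. Let $W=W_1\oplus W_2$ be a Hermitian space over $F$ with $\dim W_i=n\geq 1$. We suppose that $W_1$ has signature $(1,n-1)$ at $\tau_0$ and that all other signatures of $W_1$ and $W_2$ are $(0,n)$. Regard $\bG=\opn{U}(W)$, $\bH=\opn{U}(W_1)\times\opn{U}(W_2)$ and $\bR=\opn{U}(1)$ as groups over $\Q$, and define $\nu\colon\bH\to\bR$ by $\nu(h)=\det h_2/\det h_1$.

\begin{assumption}\label{Ass}
We assume that $F^+\neq\Q$ and that $\bG$ is quasi-split over $\Q_p$.
\end{assumption}

The second condition is what allows one to speak of refinements with respect to a Borel subgroup. It is automatic at primes of $F^+$ which split in $F$. For an automorphic form $\varphi$ on $\bG$ and an automorphic character $\chi$ of $\bR$, put
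\[
\sP_\chi(\varphi)=\int_{\bH(\Q)\backslash\bH(\mathbb{A})}\varphi(h)\chi(\nu(h))\,dh .
\]
The Haar measure depends only on the level, and is fixed in \S\ref{SecInterp}. We use the following objects.
\begin{itemize}
\item A \emph{weight} is a tuple $\lambda=(\lambda_{i,\tau})_{1\leq i\leq 2n,\,\tau\in\Psi}$ in $C$ with $\lambda_{i,\tau}=-\lambda_{2n+1-i,\tau}$. It is \emph{classical} if it is integral and dominant. We let $U$ be a small closed polydisc of weights, of dimension $n[F^+:\Q]$, with classical centre.
\item $\cX$ is the $[F^+:\Q]$-dimensional space of $p$-adic automorphic characters of $\bR$ of a fixed tame level. A point $\chi$ has weights $\underline{\ell}=(\ell_\tau)_{\tau\in\Psi}$, and is algebraic if they are integers. The space $\cX$ is exhausted by open affinoid subgroups $\cX_N$, for $N\geq 1$ (\S\ref{SecChar}).
\item A \emph{family} $\eta$ over $U$ is any class of bounded slope in the middle degree overconvergent cohomology of the Shimura variety of $\bG$ (Definition \ref{DefFamily}). It specialises at classical weights to automorphic forms $\varphi_{\lambda,\underline{\ell}}$.
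\end{itemize}
On $U\times\cX$ consider the function $j=\ell_{\tau_0}-\lambda_{n,\tau_0}-1$. For an integer $j\geq0$, write $\cZ_j$ for the corresponding level hypersurface. Let $\Sint$ be the set of $(\lambda,\chi)$ with $\lambda$ classical, $\chi$ algebraic, and
\[
0\leq j\leq\lambda_{n-1,\tau_0}-\lambda_{n,\tau_0},\qquad |\ell_\tau|\leq\lambda_{n,\tau}\quad(\tau\neq\tau_0).
\]
(There is no upper bound on $j$ if $n=1$.) The quantities to be interpolated are
\begin{equation}\label{EqPer}
\opn{Per}(\eta;\lambda,\chi)=\frac{\prod_\tau\Omega_\tau^{\ell_\tau}}{(2\pi i)^{n-1}c_j(\lambda)}\;\delta^e\,\sP_\chi\big(\Delta^j\,t_p^eU_p^{-e}\varphi_{\lambda,\underline{\ell}}\big),\qquad (\lambda,\chi)\in\Sint .
\end{equation}
Here the $\Omega_\tau\in C^\times$ are CM periods and $\Delta$ is the determinant Maass--Shimura operator. The element $t_p\in\bG(\Q_p)$ defines the Hecke operator $U_p$, of degree $\delta$, and $e$ is any sufficiently large integer. Finally
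\[
c_j(\lambda)=\prod_{i=1}^{n-1}\prod_{a=1}^{j}(\lambda_{i,\tau_0}-\lambda_{n,\tau_0}+n-i-a).
\]
For totally split $p$ these are the test vectors of \cite{Gra24}, up to normalisation.

\begin{theoremx}\label{ThmA}
For every family $\eta$ and every integer $j\geq0$, there is a unique analytic function $\sL_j(\eta)$ on $\cZ_{j,C}$ which takes the value $\opn{Per}(\eta;\lambda,\chi)$ at every $(\lambda,\chi)\in\Sint\cap\cZ_j$.
\end{theoremx}

Our main result is that these functions fit together as $j$ varies.

\begin{theoremx}\label{ThmB}
Let $\eta$ be a family and let $N\geq1$. Let $\psi\in\cX$ be a character of finite order whose conductor at $\fp$ is sufficiently large. Then there are $\xi\in\Qpb^\times$ and a unique analytic function $\sL_p(\eta)$ on the $(n+1)[F^+:\Q]$-dimensional affinoid $(U\times\psi\cX_N)_C$ such that
\[
\sL_p(\eta)(\lambda,\chi)=\xi^{-j}\opn{Per}(\eta;\lambda,\chi)\qquad\text{for all }(\lambda,\chi)\in\Sint\cap(U\times\psi\cX_N).
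\]
\end{theoremx}

The proofs use no ordinary locus, integral model or higher Coleman theory. They have three steps.
\begin{enumerate}
\item Along the Shimura variety of $\bH$, the operator $\Delta$ is divisible by Fontaine's element $t$ on the locally analytic vectors of $\BB_{\dR}^+$. This yields linear forms on overconvergent cohomology which interpolate the periods for fixed $j$.
\item Capelli's identity shows that, at generic weights, these linear forms are the dual exponentials of one family of Galois cohomology classes.
\item For any $p$-adic field, $j!$ times the dual exponential of such a family becomes analytic in $j$ after a highly ramified twist, up to a factor $\xi^j$. Analyticity then spreads from the generic weights to all of $U$.
\end{enumerate}
Several ideas are borrowed. The use of the open orbit and of $\Delta$ follows \cite{Gra21, Gra24}. Step (1) rests on the geometric Sen theory of Pan \cite{Pan} and Rodr\'iguez Camargo \cite{RC1, RC2}. The classes in step (2) are of the kind studied in \cite{GS, LRZ, Rock}. We build them by pullback and study them through Hodge--Tate theory, a point of view also taken by Sangiovanni Vincentelli--Skinner \cite{SVS}, and we use Kato's description of the dual exponential \cite{Kato}. That high ramification restores analyticity is known in other settings from \cite{AI} and \cite{RJ}.

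\begin{remark}
For totally split $p$ and $j=0$, Theorem \ref{ThmA} is the counterpart of \cite[Theorem B]{Gra21} for unitary groups without similitudes. We need no hypothesis on the class number or the subfields of $F$, on ramification away from $p$, or on multiplicities, and we do not use the endoscopic classification. Proposition \ref{PropFamily} produces families through a given form. Both constructions are linear over $\cO(U)$, so they also apply to eigenfamilies defined over a finite cover of $U$.
\end{remark}

\begin{remark}
One would like a single function on $U\times\cX$, with Euler factors at characters of small conductor. For totally split $p$, a function on all of $U\times\cX$ is constructed in \cite{Gra24}. For other $p$ we do not know whether one exists, and we have not removed the condition on $\psi$. Like \cite{Gra21, Gra24}, we interpolate periods and prove no formula relating them to $L$-values.
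\end{remark}

\subsection{Notation}

\begin{itemize}
\item We put $d=2n-1$ and $m=n-1$. When $j\geq0$ is an integer, $k=j+1$.
\item $K\subset C$ is a finite extension of $\Q_p$ containing all conjugates of $F$, which we enlarge when convenient. Unmarked tensor products are over $K$. The valuation satisfies $v(p)=1$.
\item We fix $\underline{\zeta}=(\zeta_{p^a})_a$ and put $t=\log[\underline{\zeta}]$ and $\bB_k=\bB_{\dR}^+/t^k$. Sen operators are those of $V\hot_KC$, and $\cyc$ has Sen weight $1$.
\item The symbol $\pm$ denotes a sign depending only on $n$ and the parity of $j$.
\end{itemize}

\section{Preliminaries}

We have $\bG_K=\prod_{\tau\in\Psi}\opn{GL}(W\otimes_{F,\tau}K)$. Let $\fg\supset\fh$ be the Lie algebras of $\bG_K\supset\bH_K$. From now on $W$, $W_1$, $W_2$, $\lambda_i$ and $\ell$ denote components at $\tau_0$. Put
\[
\fu=\Hom(W_1,W_2)\subset\fg,\qquad S=\Sym\fu=U(\fu).
\]
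Bases $(e_i)$ of $W_1$ and $(e_i')$ of $W_2$ give a basis $(E_{ab})$ of $\fu$. Let $\Delta=\det(E_{ab})\in S$, on which $\bH$ acts through $\tau_0\circ\nu$. Let $\fc\subset S$ be the ideal generated by the cofactors $\partial\Delta/\partial E_{ab}$.

\subsection{Level subgroups at \texorpdfstring{$p$}{p}}

The group $\bH$ has an open orbit on the flag variety of $\bG$, whose $\Q_p$-points are Zariski dense by Assumption \ref{Ass}. So there is a Borel subgroup $B\subset\bG_{\Q_p}$ with $\bH B$ open. We choose the bases so that the $\tau_0$-component of $B_K$ is $u(1)B_0u(1)^{-1}$. Here $u(Z)=\exp Z$ for $Z\in\fu=\opn{M}_n(K)$, and $B_0$ is upper triangular for the ordered basis $e_1,\dots,e_n,e_n',\dots,e_1'$. The other components are similar. The group $\bH\cap B$ is a torus, on which $\nu$ and all our weights are trivial. Let $T\subset B$ be a maximal torus containing it.

Let $I\subset\bG(\Q_p)$ be a compact open subgroup with an Iwahori decomposition $I=I^-I_B$, where $I_B=I\cap B(\Q_p)$ and $I^-$ lies in the opposite unipotent radical. Put $I_H=I\cap\bH(\Q_p)$. Choose $t_p\in T(\Q_p)$ which strictly contracts $I^-$ and satisfies $t_p^{-1}I_Bt_p\subset I_B$. Put $U_p=[It_pI]$ and $\delta=[I^-:t_pI^-t_p^{-1}]$.

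\subsection{Shimura varieties and automorphic vector bundles}\label{SecSh}

Let $\mathbb{D}\subset\PP(W_{\mathbb{C}})$ be the ball of positive lines. We use the Shimura datum for which $W$ has Hodge filtration $\Fil^0=W$, with $\Fil^1$ the tautological line. (Up to the similitude, this is the complex conjugate of the convention in \cite{Gra21}.) Fix a neat level $K^p$. Let $X$ and $Y$ be the Shimura varieties of $\bG$ and $\bH$ of levels $K^pI$ and $K^pI\cap\bH(\mathbb{A}_f)$, regarded over $K$. They are smooth and projective, of dimensions $d$ and $m$. Let $X_r$ and $Y_r$ be their covers attached to a decreasing basis of open subgroups $I_r\subset I$, normalised by the involution $(1,-1)\in\bH(\Q)$. Since $\bH$ is the centraliser of this involution, $Y_r\to X_r$ is a closed immersion for large $r$ (compare \cite[1.15]{Del}).

An algebraic representation $V$ of $\bG_K$ gives a local system and a filtered de Rham complex $\DR(V)=V_{\dR}\otimes\Omega_X^\bullet$. There is an isomorphism
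\begin{equation}\label{EqRH}
V\otimes\cO\BB_{\dR}\cong V_{\dR}\otimes_{\cO_X}\cO\BB_{\dR},
\end{equation}
compatible with tensor products, filtrations, connections, Hecke operators and pullback to $Y$ \cite[Theorem 1.2]{DLLZ}. Together with the Poincar\'e lemma it induces the de Rham comparison isomorphism \cite{Sch}.

For classical $\lambda$, let $V_\lambda$ be the space of regular functions on $\bG_K$ with $f(gb)=\lambda(b)f(g)$, under left translation. Put
\[
h_q=q-\lambda_{q+1}\quad(0\leq q\leq d),\qquad w=h_n=\lambda_n+n .
\]
By Kostant's theorem, $\gr^a\DR(V_\lambda^\vee)$ is acyclic unless $a$ is one of the $h_q$. For $a=h_q$ it is the sum of a vector bundle in degree $q$ and a split acyclic complex. We call this bundle $\cV_\lambda$ when $q=n$. The Sen operator on $H^d(X_C,V_\lambda^\vee)\otimes C$ is therefore killed by $\prod_q(\Theta+h_q)$. Using $t^w$ to trivialise the Tate twist, we have a surjection
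\begin{equation}\label{EqHT}
\opn{HT}\colon H^d(X_C,V_\lambda^\vee)\otimes C\to H^m(X,\cV_\lambda)\otimes C .
\end{equation}

\subsection{Anticyclotomic characters}\label{SecChar}

Let $\cX$ be the character variety of $\bR(\Q)\backslash\bR(\mathbb{A}_f)/\nu(K^p\cap\bH(\mathbb{A}_f^p))$. This group contains a compact open subgroup of $\bR(\Q_p)$ with finite index. The weights of $\chi$ are defined by $d\chi=-\sum_\tau\ell_\tau\,d\tau$. If they are integers, then $\chi(u)=\chi^{\aut}(u)\prod_\tau\tau(u_p)^{-\ell_\tau}$ for an automorphic character $\chi^{\aut}$ with archimedean component $\prod_\tau\tau^{-\ell_\tau}$, and $\sP_\chi$ means $\sP_{\chi^{\aut}}$.

Let $\rho\in p^{\Z}$ be the radius of $U$. As $\rho$ is small, the characters $\exp(-\sum_\tau s_\tau\log\tau)$ with $|s_\tau|\leq\rho$ form an open subgroup $\cX_1$. Put $\cX_N=\{\chi:\chi^N\in\cX_1\}$. The weight map makes $\cX_N$ finite \'etale over a polydisc. The integral points satisfying the inequalities which define $\Sint$ are Zariski dense in the relevant polydiscs. Hence $\Sint$ is Zariski dense in each $\cZ_j$ and in each $U\times\psi\cX_N$. This proves the uniqueness assertions in Theorems \ref{ThmA} and \ref{ThmB}.

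The local system on $Y$ attached to $\chi\circ\nu|_{I_H}$ has the nowhere vanishing geometric section $\chi^{-1}\circ\nu$. By Shimura reciprocity, Galois acts on this section through the character $\chi^{\gal}$ which corresponds to $a\mapsto\chi(a/\bar a)$, for a suitable normalisation of the Artin map. The conductor of $\chi$ at $\fp$ means that of $\chi^{\gal}$. We obtain a trace map
\[
\Tr\colon R\Gamma(Y_C,\chi\circ\nu)\to\chi^{\gal}(-m)[-2m].
\]
On $Y_r$ we divide traces by the degree of $Y_r\to Y$.

If $\chi$ is algebraic, this local system is de Rham with its Hodge filtration in degree $\ell$. So $\chi^{\gal}$ has Sen weight $-\ell$, and by density this holds for all $\chi$. For algebraic $\chi$, the complex uniformisation gives a horizontal section $s_\chi=(\chi_f^{\aut})^{-1}\circ\nu$ of the de Rham bundle. The Hodge--Tate comparison sends $s_\chi$ to $\Omega(\chi)t^{\ell}\cdot(\chi^{-1}\circ\nu)$, where $\Omega(\chi)\in C^\times$ is constant by Hecke equivariance. The map $\chi\mapsto\Omega(\chi)$ is multiplicative and trivial on characters of finite order. We may therefore choose $\Omega_\tau$ with $\Omega(\chi)=\prod_\tau\Omega_\tau^{\ell_\tau}$.

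\subsection{Branching laws}\label{SecBranch}

If $\lambda_0$ is the centre of $U$, we regard $\lambda\in U$ as the character $\lambda_0\cdot\exp((\lambda-\lambda_0)\circ\log)$ of $I_B$. Let $D_\lambda$ be the Banach dual of the space of functions on $I$ which satisfy $f(gb)=\lambda(b)f(g)$ and are analytic of a given small radius. Let $D_U$ be the orthonormalisable $\cO(U)$-module with fibres $D_\lambda$. These are locally analytic representations of $I$. We always take the radius small enough for the functions being considered.

For a continuous character $\chi$ of $\nu(I_H)$, define a locally analytic function on $I$, supported on the open and closed subset $I_HI_B$, by
\[
f_{\lambda,\chi}(hb)=\chi(\nu(h))\lambda(b).
\]
It depends analytically on $(\lambda,\chi)$, and it defines an $I_H$-equivariant map $D_\lambda\to\chi\circ\nu$. If $\lambda$ is classical and the integers $\ell_\tau$ satisfy $|\ell_\tau|\leq\lambda_{n,\tau}$ for all $\tau$, then the same formula for $\chi=\prod_\tau\tau^{-\ell_\tau}$ defines an element of $V_\lambda$ \cite[Theorem 2.1]{Knapp}.

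\begin{lemma}\label{LemCapelli}
Put $b(s)=\prod_{i=1}^n(\lambda_i+n-i-s)$.
\begin{enumerate}
\item We have $\Delta f_{\lambda,\chi}=(-1)^nb(\ell)f_{\lambda,\chi\tau_0^{-1}}$.
\item If $\ell=\lambda_n$ and $c_j(\lambda)=0$, then $\fc^jf_{\lambda,\chi}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_i(Z)$ be the leading principal minors. For exponents $\mathbf{a}=(a_1,\dots,a_n)$, put $F_{\mathbf{a}}=\prod_im_i^{a_i-a_{i+1}}$, with $a_{n+1}=0$. The Cayley--Capelli identity \cite[Proposition VII.1.6]{FK} states that
\begin{equation}\label{EqCayley}
\det(\partial)F_{\mathbf{a}}=\prod_{i=1}^n(a_i+n-i)\,F_{\mathbf{a}-(1,\dots,1)} .
\end{equation}
It holds for arbitrary exponents, as an identity of power series at $Z=1$. Writing $Z$ as a lower triangular matrix times an upper triangular one shows that $f_{\lambda,\chi}(u(Z-1))=F_{\mathbf{a}}(Z)$ as power series, with $a_i=\lambda_i-\ell$.

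By equivariance under $I_H\times I_B$, both assertions can be checked at the identity, and (1) is \eqref{EqCayley}. In (2) we have $a_n=0$, so $F_{\mathbf{a}}$ depends only on the leading $(n-1)\times(n-1)$ block $Z^\flat$. The only cofactor which does not kill all such functions is $\det(\partial^\flat)$. By \eqref{EqCayley} in size $n-1$, the function $\det(\partial^\flat)^jF_{\mathbf{a}}$ is a multiple of $c_j(\lambda)$.
\end{proof}

\section{Differential operators on the flag variety}

\subsection{A homotopy}

Suppose that a complex carries commuting actions $a$ and $b$ of $\fu$. Suppose also that it carries operators $i(E)$ of degree $-1$, linear in $E\in\fu$, which commute with both actions and satisfy $[d,i(E)]=a(E)-b(E)$. Then
\begin{equation}\label{EqHomotopy}
\mathsf{h}(a,b,i)=\sum_{x,y}\int_0^1\frac{\partial\Delta}{\partial E_{xy}}\big(sa+(1-s)b\big)\,ds\circ i(E_{xy})
\quad\text{satisfies}\quad[d,\mathsf{h}]=\Delta(a)-\Delta(b).
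\end{equation}
If the data are $\bH$-equivariant, then $\mathsf{h}$ transforms in the same way as $\Delta$.

Let $D$ be an $S$-module with a linear form $f$. On $D\otimes\Omega^\bullet_{\PP(W)}$, let $\alpha$ be the action on $D$, let $\gamma$ be the Lie derivative, and let $\iota$ be contraction. Restricting forms to $\PP(W_1)$, define
\[
\kappa_f=f\circ\mathsf{h}(\alpha+\gamma,\alpha,\iota)\colon D\otimes\Omega^q_{\PP(W)}\to\Omega^{q-1}_{\PP(W_1)},\qquad\kappa_{f,j}=\kappa_f\circ\Delta(\alpha+\gamma)^j .
\]

\begin{lemma}\label{LemKappa}
The operator $\kappa_f$ has order zero, and has the following properties.
\begin{enumerate}
\item If $f(\fc^jD)=0$, then $\kappa_{f,j}$ vanishes on forms of degree $n$.
\item Let $D=V_\lambda^\vee$, and let $f\in V_\lambda$ be an $\bH$-eigenvector as in \S\ref{SecBranch} with $\ell=\lambda_n$. Then $\kappa_{f,j}$ induces a morphism of complexes $\gr^w(D\otimes\Omega^\bullet_{\PP(W)})\to\Omega^m_{\PP(W_1)}[-n]$, and $\kappa_f$ is non-zero on $\cV_\lambda$.
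\end{enumerate}
\end{lemma}

\begin{proof}
We work at a point of $\PP(W_1)$, which we may take to be $[e_n]$. Let $W_1'=\langle e_1,\dots,e_{n-1}\rangle$, so that the tangent space is $W'=W_1'\oplus W_2$. The vector fields in $\fu'=\Hom(W_1',W_2)$ vanish at this point. Applying the contraction last, we see that only the terms with $y=n$ in \eqref{EqHomotopy} survive. Their cofactors $C_x=\partial\Delta/\partial E_{xn}$ lie in $\Sym\fu'$, which acts on the fibre. Thus $\kappa_f$ has order zero, and on the fibre it is
\begin{equation}\label{EqKappa}
f\circ\sum_x\iota(E_{xn})\int_0^1C_x(\alpha+s\gamma)\,ds .
\end{equation}

(1) As $\Delta=\sum_xC_xE_{xn}$, it suffices to show that $\kappa_f\circ P(\alpha+\gamma)$ vanishes on $D\otimes\bigwedge^nW'^\vee$ when $P$ is a product of $j$ of the $C_x$. This linear form is $f$ composed with a tensor in
\[
\Sym\fu'\otimes{\textstyle\bigwedge^n}W'\otimes(\det W_1')^{-1},
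\]
on which $\opn{GL}(W_1')$ acts through $\det^{-j-1}$. The last two factors together are a sum of representations $\bigwedge^iW_1'^\vee$. We also have $\Sym\fu'=\bigoplus_\mu\mathbb{S}_\mu W_1'^\vee\otimes\mathbb{S}_\mu W_2$. By Pieri's rule, only partitions with $\mu_{n-1}\geq j$ contribute to the tensor. The highest weight vector of such a summand is divisible by the $j$-th power of a cofactor, so the summand lies in $\fc^j$.

(2) Since $\Delta f=0$, we have $[d,\kappa_f]=f\circ\Delta(\alpha+\gamma)$. The action $\alpha+\gamma$ preserves the filtration. Along $\PP(W_1)$ the form $f$ kills $\Fil^{\lambda_n+1}D$, so it maps $\Fil^a$ to forms of degree at least $a-\lambda_n$. Hence $[d,\kappa_f]$ vanishes on $\Fil^w$. By \eqref{EqKappa}, $\kappa_f$ maps $\Fil^a$ to forms of degree at least $a-\lambda_n-1$. This proves the first assertion.

Let $F=F_{\mathbf{a}}$ with $a_i=\lambda_i-\lambda_n$. Let $v\in V_\lambda^\vee$ be the $B_0$-eigenvector with $f(u(Z)v)=F(Z)$. Let $\opn{vol}\in\bigwedge^nW'^\vee$ be the determinant of the $W_2$-component. As $\Hom(Ke_n,W_1')$ kills $v$, the element $v\otimes\opn{vol}$ is a cocycle in $\gr^w$. By \eqref{EqKappa}, the value of $\kappa_f$ on its translate by $u(Z)$, for $Z\in\fu'$, is
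\[
\pm\int_0^1\sum_xC_x(\partial_Z+s\partial_{Z'})\big[F(Z)C_x(Z')\big]_{Z'=Z}\,ds .
\]
Apply Laplace expansion and \eqref{EqCayley}. The $x$-th term becomes $\sum_{A,A'}s^rr!\det(Z_{AA'})\det(\partial_{AA'})F$. Here $A\not\ni x$ is a set of rows, $A'$ is a set of columns of the same size, and $r=n-1-|A|$. Each $A$ occurs for $r+1$ values of $x$, and this cancels the integral of $s^r$. Only sets $A\not\ni n$ contribute. So the total equals the term $x=n$ at $s=1$, which is
\[
\det(\partial^\flat)(\det Z^\flat\cdot F)=c(\lambda)F,\qquad c(\lambda):=\prod_{i<n}(\lambda_i-\lambda_n+n-i)\neq0. \qedhere
\]
\end{proof}

\subsection{Comparison with the archimedean pairing}\label{SecArch}

The operators $\alpha$, $\iota$ and $\gamma$ exist on $X$ as maps $\DR(V)\to\fg_{\dR}^\vee\otimes\DR(V)$. The first is the action of $\fg_{\dR}$, the second is contraction through $\fg_{\dR}\to\fg_{\dR}/\Fil^0\cong T_X$, and $\gamma=[\nabla,\iota]$. In any horizontal trivialisation they are the pullbacks of the operators on $\PP(W)$ along the period map. We may compose them, restrict to $Y$, and contract with an $\bH$-eigentensor. In this way $\kappa_{f,j}$ becomes an algebraic differential operator along $Y$.

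Let $(\lambda,\chi)\in\Sint$. Let $f\in V_\lambda$ be the eigenvector with weight $\lambda_n$ at $\tau_0$ and weight $\ell_\tau$ at $\tau\neq\tau_0$. We obtain
\[
\kappa_{f,j}\colon H^m(X_r,\cV_\lambda)\to H^m(Y_r,\Omega^m\otimes(\chi\circ\nu)_{\dR}).
\]
Fix $x\in\mathbb{D}\cap\PP(W_1)$, and a generator $\mathbf{v}$ of $\bigwedge^m\overline{T}_x\PP(W_1)$. The harmonic representative of a complex class $\omega\in H^m(X_r,\cV_\lambda)$ is a linear map from $\bigwedge^m\overline{T}_x\mathbb{D}\otimes\cV_{\lambda,x}^\vee$ to automorphic forms. Let $\varphi(\omega)$ be its value at $\mathbf{v}\otimes\kappa_f$.

If $\omega\neq0$ comes from a representation in the discrete series, then $\varphi(\omega)\neq0$. Indeed, the harmonic representative is then injective on the minimal type, which is the Cartan component of the tensor product (see \cite[\S2.3]{Gra21}). The Cartan product of two non-zero vectors is non-zero.

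\begin{proposition}\label{PropArch}
For a Haar measure depending only on the level, the de Rham trace of $\kappa_{f,j}(\omega)/s_\chi$ is $\pm(2\pi i)^{-m}\sP_\chi(\Delta^j\varphi(\omega))$.
\end{proposition}

\begin{proof}
The trace is $\pm(2\pi i)^{-m}$ times the integral over $Y(\mathbb{C})$ of $s_\chi^{-1}\kappa_f\Delta^j\omega$. Here $\omega$ is the harmonic $(0,m)$-form, and $\fu$ acts through holomorphic vector fields. This action differs from the complexified action of $\bG(\mathbb{R})$ by $[\bar\partial,\iota^{0,1}]$, where $\iota^{0,1}$ is contraction with the antiholomorphic part of the vector field. By \eqref{EqHomotopy} and Stokes' theorem, we may use the complexified action instead.

On functions on $\bG(\mathbb{A})$, that action is left translation at infinity. At $h\in\bH(\mathbb{A})$, the left action of $\Delta$ is $(-1)^n\tau_0(\nu(h_\infty))^{-1}$ times the right action. Combined with the characters of $\kappa_f$ and $s_\chi$, these factors give $\chi^{\aut}(\nu(h))$. The integrand is therefore $\pm\chi^{\aut}(\nu(h))(\Delta^j\varphi(\omega))(h)$ times a fixed invariant volume form.
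\end{proof}

\section{Locally analytic cohomology}

Fix $j\geq0$, and put $\BB_k=\BB_{\dR}^+/t^k$. Let $D$ be a locally analytic Banach representation of $I$ over $K$.

\subsection{Period sheaves}

The limit $\widetilde{X}$ of the $X_{r,C}$ is perfectoid \cite{Shen}, and it contains the limit $\widetilde{Y}$ of the $Y_{r,C}$ as a closed subspace. We define sheaves on $|\widetilde{X}|$ by their values on small affinoid perfectoids coming from finite level. The Hodge--Tate filtration is the hyperplane $y=\gr^0W_{\dR}\otimes\widehat{\cO}$ in $W\otimes\widehat{\cO}$. It is defined over the sheaf $\cO^{\la}$ of locally analytic sections of $\widehat{\cO}$, and on $\widetilde{Y}$ it contains $W_2$.

\begin{theorem}[{\cite[Theorems 1.1.8, 1.1.9 and \S6]{RC2}}]\label{ThmRC}
On a basis of open subsets of $\widetilde{X}$, the higher locally analytic vectors of $\widehat{\cO}$ vanish. The sub-bundle $\mathfrak{n}^0=\Hom(W/y,y)$ of $\fg\otimes\cO^{\la}$ acts by zero on $\cO^{\la}$.
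\end{theorem}

For a Banach representation $E$ of $I$ there is a functorial morphism $C^\bullet(\fg,E^{\la})\to\varinjlim_rR\Gamma(I_r,E)$ from the Chevalley--Eilenberg complex. It is an isomorphism if the higher locally analytic vectors of $E$ vanish \cite[Theorem 2.1.2]{RC1}. By the projection formula \cite[\S2.1]{RC1} and induction on $k$, they vanish for $D\hot\BB_k$. Put $\cB=\BB_k^{\la}$ and $\mathcal{D}=(D\hot\BB_k)^{\la}$. Then $\mathcal{D}/t=(D\hot\widehat{\cO})^{\la}$, and $\fg$ acts on $\mathcal{D}$ through each of the two factors separately.

Let $\cA\subset\PP(W)_{\cB}$ be the affine space of lines which are transversal to $y$ modulo $t$. We use the same letter for its base changes. Over $\widetilde{Y}$ put $\cA_H=\cA\cap\PP(W_1)$.

\begin{lemma}\label{LemAffine}
The Hodge line identifies $\Fil^0(\cO\BB_{\dR}\otimes\Omega_X^\bullet)/\Fil^k$ with the algebraic de Rham complex $\Omega^\bullet_{\cA/\BB_k}$. The same holds, compatibly, for $Y$ and $\cA_H$. Sections of $t^{-a}\Fil^a\DR(V)$ map to $\fg$-invariant sections of $V\otimes\Omega^\bullet_{\cA/\cB}$.
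\end{lemma}

\begin{proof}
By \eqref{EqRH}, $t^{-1}\Fil^1W_{\dR}$ is a point of $\cA$ with values in $\Fil^0\cO\BB_{\dR}/\Fil^k$. Let $u_1,\dots,u_d$ be its affine coordinates. Locally $\cO\mathbb{C}=\gr^0\cO\BB_{\dR}$ is a polynomial ring over $\widehat{\cO}$, in variables whose differentials form a basis of $t^{-1}\widehat{\cO}\otimes\Omega^1_X$ \cite[\S6]{Sch}. By the Kodaira--Spencer isomorphism, the $\nabla u_i$ form another basis of this module. So modulo $t$ the $u_i$ differ from those variables by an invertible affine substitution. The first two assertions follow by induction on $k$.

A section $s$ of $t^{-a}\Fil^aV_{\dR}$ is invariant under some $I_r$. For $x\in W$ transversal to $y$, the value $s(x)\in V\otimes\BB_k$ is locally analytic, because its orbit map is $g\mapsto s(gx)$. Write $s=P/\tilde{y}^N$, where $P$ is a homogeneous polynomial and $\tilde{y}\in W^\vee\otimes\cB$ lifts an equation of $y$. The values $P(x)$ are locally analytic, and they span the coefficients of $P$. Forms of higher degree are treated in the same way.
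\end{proof}

The complex $\cN^\bullet=\mathcal{D}\otimes_{\cB}\Omega^\bullet_{\cA/\cB}$ resolves $\mathcal{D}$. It has three commuting actions of $\fg$: the action $\alpha$ on $D$, the action $\beta$ on $\BB_k$, and the Lie derivative $\gamma$. For their sum we have
\[
R\Gamma(\widetilde{X},C^\bullet(\fg,\cN^\bullet))=\varinjlim_rR\Gamma(X_{r,C},D\hot\BB_k).
\]
On $\widetilde{Y}$ we shall use only the natural morphism from left to right. We regard these complexes as objects of the derived category of abstract $K[\Gal_K]$-modules. Nothing is lost by this, since continuous $H^1$ injects into abstract $H^1$.

\subsection{Divisibility by \texorpdfstring{$t$}{t}}

Write $\res$ for the restriction of coefficients from $\widetilde{X}$ to $\widetilde{Y}$. Let $\fj\subset S\otimes\BB_{k,Y}$ be the ideal generated by $t$ and $W_2\otimes\tilde{y}$, where $\tilde{y}\in W_1^\vee\otimes\BB_{k,Y}$ is any lift of an equation of $y$. By Cramer's rule, $\Delta\in\fj$.

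\begin{proposition}\label{PropSmall}
For every section $s$ of $\cN^\bullet$, the $\BB_{k,Y}$-linear map $P\mapsto\res(P(\beta)s)$ on $S\otimes\BB_{k,Y}$ vanishes on $\fj^k$. In particular $\res\circ\Delta(\beta)^k=0$.
\end{proposition}

\begin{proof}
Let $\cI\subset\cB$ be the ideal of sections $b$ such that $\res(Pb)=0$ for all $P\in S$. We first construct, near any point of $\widetilde{Y}$, a lift $\tilde{y}\in W^\vee\otimes\cB$ of an equation of $y$ such that
\begin{equation}\label{EqLift}
\tilde{y}(W_2)\subset\cI,\qquad\beta(\fu)\tilde{y}\subset W^\vee\otimes\cI .
\end{equation}

On the formal completion of $X_r$ along $Y_r$, the connection extends the decomposition of $W_{\dR}$ to a horizontal decomposition $\widehat{W}_1\oplus\widehat{W}_2$. The vector fields coming from $\Hom(\widehat{W}_1,\widehat{W}_2)$ define a foliation transversal to $Y_r$. In period coordinates its leaves are the fibres of the linear projection to $\PP(W_1)$. Take a local section of $W_{1,\dR}^\vee$ on $Y_r$ which does not vanish on the Hodge line. Extend it horizontally along the leaves, and by zero on $\widehat{W}_2$. Let $e$ be a section of $W_{\dR}^\vee$ which agrees with this extension modulo the $k$-th power of the ideal of $Y_r$. By Lemma \ref{LemAffine}, $te$ is a $\fg$-invariant section of $W^\vee\otimes\cO(\cA)$. Modulo $t$ it is an equation of $y$.

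The map $\res$ sends the ideal of $Y_r$ into $(t)$, for every $k$. Hence it extends to the formal completion, and $\res(te)$ may be computed from the formal section. Pass to the limit over $k$ and invert $t$. The projector onto $\widehat{W}_2$ is horizontal, so it becomes constant on $\cA$. On $\cA_H$ it is the projector onto $W_2$, so it is that projector everywhere. It follows that $\res(te)$ vanishes on $W_2$ and is killed by $\alpha(\fu)$ and $\gamma(\fu)$. By invariance, $\res(P(\beta)te)=P(-\alpha-\gamma)\res(te)=0$ for all $P\in\fu S$. We obtain \eqref{EqLift} by taking for $\tilde{y}$ the value of $te$ at a $K$-rational line transversal to $y$.

By \eqref{EqLift}, the action $\beta$ of $S$ on $\cN^\bullet/\cI\cN^\bullet$ commutes with the coordinates of $\tilde{y}$. For $v\in W_2$, the element $v\otimes\tilde{y}|_{W_1}$ of $\fu\otimes\cB$ is congruent modulo $\fg\otimes\cI$ to a lift of a section of $\mathfrak{n}^0$. By Theorem \ref{ThmRC}, it maps $\cN^\bullet/\cI\cN^\bullet$ into $t(\cN^\bullet/\cI\cN^\bullet)$. So any product of $k$ generators of $\fj$ acts by zero on this quotient. Since $\res$ kills $\cI\cN^\bullet$, the result follows.
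\end{proof}

\subsection{The linear forms}\label{SecForms}

Let $(\lambda,\chi)$ be a point of $\cZ_j$ with values in an affinoid algebra $A$. Let $D$ be $D_U$ (or $D_\lambda$, if $A=K$), and put $f=f_{\lambda,\chi\tau_0^k}\colon D\to A$. The character $\chi\tau_0^k$ has weight $\lambda_n$ at $\tau_0$, so $\Delta f=0$.

On $C^\bullet(\fu,\cN^\bullet)$ we have the contraction $\iota'$ of Lie algebra cochains, with $[d,\iota']=\alpha+\beta+\gamma$. We also have $[d,\iota]=\gamma$. So $\mathsf{h}=\mathsf{h}(-\beta,\alpha,\iota-\iota')$ is defined. Write $\opn{ev}_f$ for the map which takes the component of degree $0$ in $\fu$, applies $f$ and $\res$, and restricts to $\cA_H$. By Proposition \ref{PropSmall}, $\opn{ev}_f\circ\mathsf{h}\circ\Delta(-\beta)^j$ is a morphism of complexes of degree $-1$. It is $\fh$-equivariant, so it gives
\[
C^\bullet(\fg,\cN^\bullet)\to C^\bullet(\fh\ltimes\fu,\cN^\bullet)=C^\bullet(\fh,C^\bullet(\fu,\cN^\bullet))\to C^\bullet\big(\fh,((\chi\circ\nu)\hot\Omega^\bullet_{\cA_H})^{\la}\big)[-1].
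\]
By the comparison theorem \cite[Theorems 5.1 and 8.4]{Sch}, the trace extends to coefficients in $\BB_k$. As $d-1=2m$, we obtain a Galois equivariant morphism
\[
\sR_j\colon R\Gamma(X_C,D\hot\BB_k)\to A(\chi^{\gal})(-m)\hot\bB_k[-d].
\]
It is $\bB_k$-linear and functorial in $(D,f)$ and in $A$.

\begin{proposition}\label{PropBock}
Let $A=K$. As morphisms $R\Gamma(X_C,D\hot\BB_k)\to\chi^{\gal}(-m)\otimes\bB_k[1-d]$, we have
\[
j!\,c(\lambda)c_j(\lambda)\cdot\Tr\circ\opn{ev}_{f_{\lambda,\chi}}=\pm\log\cyc\cup\sR_j .
\]
\end{proposition}

\begin{proof}
Over $K[\varepsilon]/\varepsilon^2$, put $\chi_\varepsilon=\chi\cdot(1-\varepsilon\log\tau_0)$ and $f_\varepsilon=f_{\lambda,\chi_\varepsilon\tau_0^k}$. By Lemma \ref{LemCapelli},
\[
\Delta^kf_\varepsilon=\pm\prod_{a=0}^jb(\lambda_n+a+\varepsilon)f_{\lambda,\chi_\varepsilon}=\pm\varepsilon\,j!\,c(\lambda)c_j(\lambda)f_{\lambda,\chi}.
\]
The operator $\mathsf{h}_k=\mathsf{h}\circ\sum_{a=0}^j\Delta(\alpha)^a\Delta(-\beta)^{j-a}$ satisfies $[d,\mathsf{h}_k]=\Delta(-\beta)^k-\Delta(\alpha)^k$. Modulo $\varepsilon$, the map $\opn{ev}_{f_\varepsilon}\circ\mathsf{h}_k$ is the one which defines $\sR_j$. By Proposition \ref{PropSmall}, its commutator with $d$ is $\pm\varepsilon\,j!\,c(\lambda)c_j(\lambda)\opn{ev}_{f_{\lambda,\chi}}$.

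Up to sign, the left side is therefore $\sR_j$ followed by the connecting morphism of the extension $\chi_\varepsilon^{\gal}$ of $\chi^{\gal}$ by itself. This extension has Sen weight $-\ell-\varepsilon$. So its class in $H^1(K,\bB_k)=K\cdot\log\cyc$ is $-\log\cyc$.
\end{proof}

The next result permits division by $c_j(\lambda)$. For $n\geq3$ it cannot be deduced from the classical weights, which are not Zariski dense in the locus $c_j=0$.

\begin{proposition}\label{PropVanish}
Let $A=K$. If $c_j(\lambda)=0$, then $\sR_j$ vanishes on $H^d$.
\end{proposition}

\begin{proof}
We work over $C$, where $\chi\circ\nu$ and $\tau_0\circ\nu$ are trivial local systems, and we omit them. Put
\[
\overline{S}=S/(\Delta S+\fc^j),\qquad Q=(S\otimes\BB_{k,Y})/\fj^k,\qquad\mathcal{H}^q=\Hom_{\BB_{k,Y}}(\overline{S}\otimes Q,\Omega^q_{\cA/\BB_{k,Y}}).
\]
Let $\alpha$, $\beta$ and $\gamma$ act on $\mathcal{H}^q$ through $\overline{S}$, $Q$ and $\Omega^q$ respectively. By Lemma \ref{LemCapelli} and Proposition \ref{PropSmall}, there is a map $\cN^\bullet\to\mathcal{H}^\bullet$ which sends $s$ to $P\otimes P'\mapsto\res f(P(\alpha)P'(\beta)s)$. Thus $\sR_j$ factors through the morphism of complexes of pro-\'etale sheaves on $Y$
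\[
\sR'\colon C^\bullet(\fu,\mathcal{H}^\bullet)\to\Omega^\bullet_{\cA_H}[-1]
\]
given by the same formula. The centre of $\opn{GL}(W_2)$ grades the source, and $\sR'$ factors through the part of degree $nk$. We keep only that part. Its terms are finitely generated over $\cO(\cA_H)$.

We claim that $\mathcal{H}^q$ has no higher $\fu$-cohomology, and that $\cF^q=(\mathcal{H}^q)^{\fu}$ satisfies
\begin{equation}\label{EqCD}
H^i(Y_{r,C},\cF^q)=0\qquad\text{for }i>m .
\end{equation}
Let $\fu_2=\Hom(W/y,W_2)\subset\fu\otimes\widehat{\cO}$. Filtering by powers of $\fj$ and then by powers of $t$ gives a finite filtration on $Q$. Its graded pieces are Tate twists of $\Sym^a\fu_2\otimes\Sym(\fu/\fu_2)$, with the tensor product taken over $\widehat{\cO}$. Locally this filtration is obtained by base change from the self-injective ring $K[t]/t^k$, over which $\BB_{k,Y}$ is flat. So the functor $\Hom(\overline{S}\otimes-,\Omega^q_{\cA})$ is exact on it, and it suffices to prove the claim with $Q$ replaced by a graded piece.

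Choose locally a complement $\fu_1$ of $\fu_2$. The factor $\Sym(\fu/\fu_2)$ makes $\mathcal{H}^q$ coinduced for $\fu_1$. The algebra $\fu_2$ acts simply transitively on the fibres of the linear projection $\cA\to\cA_H$, so the $\fu_1$-invariants are coinduced for $\fu_2$. Hence there is no higher $\fu$-cohomology. Up to a Tate twist, the invariants are the pullback to $\cO(\cA_H)/t=\cO\mathbb{C}_Y$ of an $\bH$-equivariant vector bundle on the variety of pairs of a line and a transversal hyperplane in $W_1$. That variety is affine, so the invariants are a direct summand of $V\otimes\cO\mathbb{C}_Y$ for some algebraic representation $V$ of $\bH$. The derived direct image of $V\otimes\cO\mathbb{C}_Y$ on the \'etale site of $Y_{r,C}$ is a vector bundle in degree $0$ \cite[Theorem 2.1]{LZ}. This proves \eqref{EqCD}.

We may now replace $C^\bullet(\fu,\mathcal{H}^\bullet)$ by $\cF^\bullet$. Since $d-q>m$ for $q<n$, \eqref{EqCD} shows that every class in $H^d(Y_{r,C},\cF^\bullet)$ comes from the subcomplex $\cF^{\geq n}$. On $\cF^\bullet$ we have $-\beta=\alpha+\gamma$ and $\iota'=0$. So $\sR'$ restricts to the operator $\kappa_{f,j}$ attached to the dual of $\overline{S}$ and to evaluation at $1$. This vanishes in degree $n$ by Lemma \ref{LemKappa}(1). It vanishes in higher degrees because $\cA_H$ has dimension $n-1$.
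\end{proof}

\section{Families of cohomology classes}

\subsection{Existence of families}

We recall the standard theory of overconvergent cohomology \cite[\S\S2--4]{Urban}. The element $t_p$ acts on $D_U$ by pushforward along conjugation on $I^-$, and this defines a Hecke operator $U_p^\circ$. The complex $R\Gamma(X_C,D_U)$ is represented by a bounded complex of Banach modules on which $U_p^\circ$ acts compactly. Given $h\geq0$, it has a slope $\leq h$ decomposition once $U$ is small enough, and we assume this. The slope $\leq h$ part is a perfect complex, compatible with base change and independent of the radius of analyticity.

For classical $\lambda$, the map $\opn{sp}\colon D_\lambda\to V_\lambda^\vee$ intertwines $U_p^\circ$ with $\lambda(t_p)^{-1}U_p$. It is an isomorphism on cohomology of slope $\leq h$ if $\lambda$ is sufficiently regular. If $\lambda$ is regular at $\tau_0$, then $H^i(X_C,V_\lambda^\vee)=0$ for $i\neq d$ \cite{VZ}.

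\begin{definition}\label{DefFamily}
Let $M=H^d(X_C,D_U)^{\leq h}$, a finite $\cO(U)$-module with a continuous Galois action. A \emph{family} is an element $\eta\in M\hot C$. For $(\lambda,\chi)\in\Sint$ put $\eta_\lambda=\opn{HT}(\opn{sp}\eta)$ and $\varphi_{\lambda,\underline{\ell}}=\varphi(\eta_\lambda)$, in the notation of \eqref{EqHT} and \S\ref{SecArch}.
\end{definition}

\begin{proposition}\label{PropFamily}
Consider a system of Hecke eigenvalues of slope $\leq h$ in weight $\lambda_0$. Suppose that $\opn{sp}$ is an isomorphism on its generalised eigenspaces (as it is when the slope is small). Suppose also that these eigenspaces vanish outside degree $d$ (as they do when $\lambda_0$ is regular at $\tau_0$). Then, after shrinking $U$, every class in its generalised eigenspace in $H^m(X,\cV_{\lambda_0})\otimes C$ is $\eta_{\lambda_0}$ for some family $\eta$.
\end{proposition}

\begin{proof}
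Near $\lambda_0$ the eigensystem cuts out a direct summand of the perfect complex. By Nakayama's lemma, this summand is a free module in degree $d$. Now use the surjectivity of \eqref{EqHT}.
\end{proof}

For algebraic $\chi$, let $\chi^{\mathrm{sm}}$ be the locally constant function on $I$ which is supported on $I_HI_B$ and sends $hb$ to $\chi_p^{\aut}(\nu(h))$. Let $\opn{sp}_\chi\colon D_\lambda\to V_\lambda^\vee$ be the transpose of multiplication by $\chi^{\mathrm{sm}}$. It is $I_r$-equivariant for large $r$. For large $e$ we have, on $X_r$,
\begin{equation}\label{EqTwist}
\opn{sp}_\chi\eta=\sum_{g\in I^-/t_p^eI^-t_p^{-e}}\chi^{\mathrm{sm}}(g)\,g\,t_p^e\,U_p^{-e}\opn{sp}\eta .
\end{equation}
To see this, write $\eta=\sum_gg\,t_p^e(U_p^\circ)^{-e}\eta$. The term indexed by $g$ has coefficients supported on $gt_p^eI^-t_p^{-e}$, where $\chi^{\mathrm{sm}}$ is constant.

\subsection{Generic weights}\label{SecGeneric}

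There is a non-zero $g\in\cO(U)$ such that, on $\{g\neq0\}$, the cohomology of slope $\leq h$ is concentrated in degree $d$ and $M$ is free. On this irreducible space, the Sen operator of $M$ \cite[\S4.1]{BC} satisfies
\begin{equation}\label{EqSen}
\prod_{q=0}^d(\Theta+h_q)=0,
\end{equation}
since this holds at all sufficiently regular classical weights.

For $q\neq q'$, the function $h_q-h_{q'}$ is affine and non-constant. The functions $h_q-h_{q'}+a$ with $a\in\Z$, scaled to have norm $1$, have only finitely many reductions up to scalars. Multiply $g$ by one function for each of these reductions, scale it to have norm $1$, and put $U^\circ=\{|g|=1\}$. On this affinoid all the $h_q-h_{q'}+a$ are units, with uniformly bounded inverses. The restriction map $\cO(U)\to\cO(U^\circ)$ is an isometry.

Let $M^\circ=M\otimes_{\cO(U)}\cO(U^\circ)$. Regard $R\Gamma(X_C,D_{U^\circ})$ as a complex of sheaves on the pro-\'etale site of $\opn{Spec}K$. Some polynomial in $U_p^\circ$ kills its cohomology of slope $\leq h$ and is invertible on the complement. The fibre of this endomorphism has cohomology $M^\circ$ in degrees $d$ and $d+1$, and none elsewhere. Truncating the fibre gives a morphism
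\begin{equation}\label{EqSection}
M^\circ[-d]\to R\Gamma(X_C,D_{U^\circ})
\end{equation}
which induces the inclusion on $H^d$.

Let $A$ be the ring of functions on the product of $U^\circ$ with an affinoid in $\cX$. Compose \eqref{EqSection} with restriction to $Y$, with $f_{\lambda,\chi}$, and with the trace. Since $2m=d-1$, we obtain a continuous cohomology class
\[
z\in H^1\big(K,\Hom_{\cO(U^\circ)}(M^\circ,A(\chi^{\gal})(-m))\big).
\]

\section{Highly ramified twists}

This section is purely local. In it, $N$ denotes a constant which depends only on $K$ and may increase from one occurrence to the next.

\subsection{Convergent period rings}

Let $\varpi=([\underline{\zeta}]-1)/([\underline{\zeta}]^{1/p}-1)$. For $r\geq2$, let $\bA^{(r)}$ be the $p$-adic completion of $\bA_{\inf}[\varpi/p^r]$. It is the unit ball of a Banach algebra $\bB^{(r)}\subset\bB_{\dR}^+$, on which Galois acts continuously. The kernel $J_r$ of $\theta\colon\bA^{(r)}\to\cO_C$ is generated by $\varpi/p^r$, and
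\[
J_r\subset p^sJ_{r+s},\qquad pJ_r\subset(t/p^r)\bA^{(r)}\subset J_r .
\]
Say that a finite Galois extension $K'/K$ has \emph{level} $e$ if it contains $\mu_{p^e}$ and its different over $K$ has valuation at most $e$. For $e\geq2$, fix a generator $\sigma_0$ of $\Gamma'=\Gal(K'(\mu_{p^\infty})/K')$. The bound on the different gives $e\leq v(\log\cyc(\sigma_0))\leq e+N$.

\begin{lemma}\label{LemUniform}
Let $K'$ have level $e\geq N$.
\begin{enumerate}
\item We have $\cO_{K'}\subset\bA^{(r)}$ for $r\geq e+N$.
\item Let $P$ be a Banach space over $K'$, with an endomorphism $x$ of norm at most $p^{e-N}$. Let $c\colon\Gal_{K'}\to P\hot_{K'}C(\cyc^x)$ be a continuous cocycle. Then there are $b\in P\hot_{K'}C$ and $g\in P$, of norm at most $p^N\|c\|$, such that $c-\partial b$ is inflated from $\Gamma'$ and takes the value $g$ at $\sigma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Hensel's lemma, $\cO_K\subset\bA^{(r_0)}$ for some $r_0$. Write $\cO_{K'}=\cO_K[a]$, let $F$ be the minimal polynomial of $a$, and put $s=v(F'(a))\leq e$. For $\sigma\neq1$ we have $v(\sigma a-a)\leq2$ \cite[IV, \S2, Exercise 3]{Serre}. So the $i$-th Taylor coefficient of $F$ at $a$ has valuation at least $s-2(i-1)$, for $i\geq1$.

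Lift $a$ to $\tilde{a}\in\bA_{\inf}$ and take $r\geq e+r_0+7$. As $J_{r_0}\subset p^{r-r_0}\bA^{(r)}$, the element $F'(\tilde{a})$ divides $p^{\lceil s\rceil}$ in $\bA^{(r)}$, and
\[
F(\tilde{a}+p^5Z)\big/\big(p^5F'(\tilde{a})\big)\equiv Z\pmod{p\bA^{(r)}[Z]} .
\]
So $F$ has a root in $\bA^{(r)}$ which lifts $a$.

(2) By Tate's almost \'etale descent \cite[\S3]{Tate}, we may assume that $c$ is inflated from $\Gamma'$, at the cost of a bounded coboundary. The extension $K'(\mu_{p^{e+i}})/K'$ has degree dividing $p^i$, and its different has valuation at least $i-N$. So the normalised trace from the completion of $K'(\mu_{p^\infty})$ to $K'$ has norm at most $p^N$. By the Ax--Sen--Tate estimate, $\sigma_0-1$ then has an inverse of norm at most $p^N$ on the kernel of this trace. The same holds for its small perturbation $\cyc(\sigma_0)^x\sigma_0-1$.
\end{proof}

\begin{proposition}\label{PropConv}
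Let $\cW$ be a finite free module over a reduced affinoid $K$-algebra $A$, with a continuous action of $\Gal_K$. Suppose that its Sen operator is killed by $\Theta\prod_q(\Theta-x_q)$, where the differences of the $x_q$ are units. Suppose also that the $x_q+a$, for $a\in\Z$, are units with bounded inverses. Then, for $K$ and $r$ large enough, $\ker\Theta\subset\cW\hot C$ is generated over $A\hot C$ by the image of $(\cW\hot\bB^{(r)})^{\Gal_K}$.
\end{proposition}

\begin{proof}
Enlarge $K$ so that Lemma \ref{LemUniform}(2) applies to it, and so that
\[
\cW\hot C=(P_0\hot C)\oplus\bigoplus_qP_q\hot C(\cyc^{x_q})
\]
with finite projective $A$-modules $P_0$ and $P_q$ \cite[\S4.1]{BC}. For $a\geq1$, the lemma and the hypotheses show that every cocycle $c$ with values in $\cW\hot C(a)$ is the coboundary of an element of norm at most $C_0|a|^{-1}\|c\|$. The constant $C_0$ is independent of $a$.

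Lift an element of $P_0$ to $\omega_0\in\cW\hot\bB^{(r)}$, and put $T=t/p^r$. Inductively we find $b_a\in\cW\hot\bB^{(r)}$ such that $\omega_0+\sum_{i\leq a}b_iT^i$ is invariant modulo $t^{a+1}$. Their norms are at most $C_1^a|a!|^{-1}$ for some constant $C_1$. So the series converges once $r$ is increased.
\end{proof}

\subsection{A period for a ramified character}

Let $K_0\subset K$ be a subfield containing $\Q_p$, and let $\psi\colon\Gal_{K_0}\to\Qpb^\times$ have finite order. An algebraic period of $\psi$ belongs to $\bB^{(r)}$ when $r$ is about as large as the conductor. The next lemma shows that an exponential factor makes it converge for much smaller $r$.

\begin{lemma}\label{LemPsi}
Let $s\geq N$ be an integer, and suppose that the conductor of $\psi$ is sufficiently large in terms of $s$. Then there is a field $K'$ of some level $e$, which tends to infinity with the conductor, such that $\psi|_{\Gal_{K'}}$ has values in $K'$. Moreover there are $y\in\Qpb^\times$ with $\sigma y=\psi(\sigma)y$ for $\sigma\in\Gal_{K'}$, and $\xi\in K'$, such that
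\[
|v(\xi)+e+2s|\leq N,\qquad y\exp(\xi t)\in(\bB^{(e+s+N)})^\times .
\]
\end{lemma}

\begin{proof}
Let $\chi_{\mathrm{LT}}$ be a Lubin--Tate character of $K_0$. Then $\psi$ is the product of an unramified character and a character of $\cO_{K_0}^\times$ composed with $\chi_{\mathrm{LT}}$. Let $e$ be minimal such that the latter is trivial on $1+p^{e+2s}\cO_{K_0}$. Adjoin to $K$ the $p^e$-torsion of the Lubin--Tate group, and a large enough unramified extension. This gives a field $K'$ of level $e$, on whose Galois group
\[
\psi=\zeta_{p^{2s}}^{\,a},\qquad a=p^{-e}\Tr_{K_0/\Q_p}(b\log\chi_{\mathrm{LT}}),
\]
for some $b\in K_0$ with $v(b)<1$. The class of $a$ in $H^1(K',C)$ is $p^{-e}b\log\cyc$.

By Kummer theory there is a $y$ as required with $0\leq v(y^{p^{2s}})\leq1$. Put $x=y^{p^{2s}}\in K'$. Choose a system $y^\flat$ of $p$-power roots of $y$, and put $x^\flat=(y^\flat)^{p^{2s}}$. By Lemma \ref{LemUniform}(1), $u=\log([x^\flat]/x)$ lies in $J_r$ for $r=e+N$. We have $\sigma u-u=\kappa(\sigma)t$, where $\kappa$ is the Kummer cocycle of $x$, and $\kappa\equiv a$ modulo $p^{2s}$. Write $u\equiv u_1t$ modulo $t^2$, with $u_1\in C$. Then
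\begin{equation}\label{EqKummer}
|u_1|\leq p^{r+1},\qquad\cyc(\sigma)\sigma u_1-u_1=\kappa(\sigma).
\end{equation}
So the cocycle $a-\partial u_1$ has norm at most $\max(p^{-2s},p^{-e}|u_1|)$. Its class is $p^{-e}b\log\cyc$, so by Lemma \ref{LemUniform}(2) its norm is at least $p^{-N}$. As $s$ is large, this gives $|u_1|\geq p^{e-N}$.

By \eqref{EqKummer} we also have $|\sigma u_1-u_1|\leq p^N$. So by the Ax--Sen--Tate estimate there is $u_1'\in K'$ with $|u_1-u_1'|\leq p^N$. Put $\xi=p^{-2s}u_1'$, which has the required valuation. For large $e$,
\[
u-u_1't\in p^{r-N}J_r+p^{-1}J_r^2\subset p^{2s+3}J_{r+s+2}.
\]
Hence $y\exp(\xi t)=[y^\flat]\exp(-p^{-2s}(u-u_1't))$ is a unit of $\bB^{(r+s+2)}$.
\end{proof}

\subsection{Interpolation of the dual exponential}

\begin{theorem}\label{ThmLocal}
Let $A$ be a reduced affinoid $K$-algebra, and let $j\in A$ be such that $\cyc^{-j}$ is defined on $\Gal_K$. Fix $r$ with $K\subset\bB^{(r)}$. If the conductor of $\psi$ is sufficiently large, then there is $\xi\in\Qpb^\times$ with the following property. For every continuous cocycle
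\[
c\colon\Gal_K\to\big(K(\psi)\otimes A\hot\bB^{(r)}\big)(\psi\cyc^{-j})
\]
there is a function $\mathcal{L}\in A\otimes\Qpb$ such that, at every $\Qpb$-point $x$ of $A$ where $j$ is an integer $\geq0$,
\[
[c_x]=\mathcal{L}(x)\,\frac{\xi^j}{j!}\,t^j\log\cyc .
\]
This equality holds in $H^1$ of an open subgroup of $\Gal_K$, with coefficients in $\bB_{j+1}(\cyc^{-j})$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{LemPsi} with an integer $s$ to be chosen below, and put $r'=e+s+N$. We may assume that $r'\geq r$. Restrict $c$ to $\Gal_{K'}$, and project it to $P\hot_{K'}\bB^{(r')}$, where $P=A\otimes K'(\psi)$. Then $c'=y\exp(\xi t)c$ is a cocycle for the twisted action
\[
\sigma*b=\cyc(\sigma)^{-j}\exp\big(-\xi(\cyc(\sigma)-1)t\big)\,\sigma(b).
\]
Put $T=t/p^{r'}$. For large $e$, the twisting factor lies in $P\langle T\rangle$ and is congruent to $1$ modulo $p$. So every $g\in P\langle T\rangle$ is the value at $\sigma_0$ of a unique continuous cocycle $c_g$ on $\Gamma'$, and $\|c_g\|\leq\|g\|$.

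Apply Lemma \ref{LemUniform}(2) to $c'$ modulo $t$, obtaining $b$ and $g$. Lift $b$, subtract $\partial b+c_g$ from $c'$, and divide by $T$. The result is a cocycle of the same kind, with $j-1$ in place of $j$, and its norm is at most $p^N\|c'\|$. By iterating, we obtain a power series
\[
g=\sum_{a\geq0}g_at^a\in P[[t]],\qquad\|g_a\|\leq C_0\,p^{(r'+N)a},
\]
such that $c'$ is cohomologous to $c_g$ modulo every power of $t$.

Now multiply by $\exp(-\xi t)$. We see that $yc$ is cohomologous, modulo every power of $t$, to the cocycle $\Gamma'\to P[[t]](\cyc^{-j})$ whose value at $\sigma_0$ is $\exp(-\xi t)g$. At $x$, only the coefficient of $t^j$ contributes to the class of this cocycle. That coefficient is
\[
\frac{(-\xi)^j}{j!}\sum_{a\geq0}j(j-1)\cdots(j-a+1)\,(-\xi)^{-a}g_a .
\]
The terms of the sum make sense in $P$, and the $a$-th has norm at most $C_0\big(\max(1,\|j\|)\,p^{N-s}\big)^a$. So the sum converges in $P$ if $s$ is large enough in terms of $K$ and $\|j\|$. Divide it by $y\log\cyc(\sigma_0)$ to obtain $\mathcal{L}$, and replace $\xi$ by $-\xi$.
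\end{proof}

\section{Construction of the \texorpdfstring{$p$-adic $L$-function}{p-adic L-function}}

\subsection{Definition on the hypersurfaces}

Fix $j\geq0$, and let $A$ be the ring of functions on $\cZ_j\cap(U\times\cX_N)$. This affinoid is smooth over $U$. From \S\ref{SecForms} we have a $\bB_k$-linear, Galois equivariant map
\[
\sR_j\colon M\hot\bB_k\to A(\chi^{\gal})(-m)\hot\bB_k .
\]
The character on the right has Sen weight $-\ell-m=-w-j$. Suppose that $\sR_j$ is divisible by $t^i$, with $i\leq j$. Then $t^{-i}\sR_j$ modulo $t$ is a linear form on $M\hot C$ which kills the image of $\Theta+w+j-i$. By \eqref{EqSen}, on a dense open subset this form is killed by $\prod_q(h_q-w-j+i)$. That product is a non-zero-divisor unless $i=j$. Hence $\sR_j=t^jR_j$ for a linear form
\[
R_j\colon M\hot C\to A\hot C .
\]
Over $U^\circ$, the form $R_j$ factors through the projection to $\ker(\Theta+w)$.

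By Proposition \ref{PropVanish}, $R_j(\eta)$ vanishes on the divisor of $c_j$. This divisor is reduced, since $c_j$ is a product of pairwise non-proportional affine functions. So we may define
\[
\sL_j(\eta)=\pm R_j(\eta)/c_j\in A\hot C,
\]
with the sign fixed in the next subsection. By functoriality, these functions glue as $N$ varies.

\subsection{The interpolation property}\label{SecInterp}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $(\lambda,\chi)\in\Sint\cap\cZ_j$, and enlarge $K$ so that this point is $K$-rational. We have $f_{\lambda,\chi\tau_0^k}=\chi^{\mathrm{sm}}f$, with $f\in V_\lambda$ as in \S\ref{SecArch}. So at this point $\sR_j$ is the composite of $\opn{sp}_\chi$ with the map $\sR_j$ attached to $(V_\lambda^\vee,f)$ on $X_r$.

We have $h_{n+1}-w=\lambda_{n-1}-\lambda_n+1>j$ (if $n\geq2$), so $w$ is the only $h_q$ in the interval $[w,w+j]$. The argument with Sen weights shows that the latter map is $t^j$ times a linear form which factors through $\opn{HT}$. It therefore suffices to evaluate it on $t^{-w}\omega$, for $\omega\in\Fil^wH^d_{\dR}(X_r,V_\lambda^\vee)$.

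By Lemma \ref{LemAffine}, the de Rham comparison is induced by a morphism of complexes
\[
t^{-w}\Fil^w\DR(V_\lambda^\vee)\to(\cN^\bullet)^{\fg}\subset C^\bullet(\fg,\cN^\bullet).
\]
On invariants we have $-\beta=\alpha+\gamma$ and $\iota'=0$, so $\opn{ev}_f\circ\mathsf{h}\circ\Delta(-\beta)^j$ restricts to $\kappa_{f,j}$. The isomorphism \eqref{EqRH} is a horizontal trivialisation whose period map is the inclusion of $\cA$ in $\PP(W)$. So this operator is the algebraic operator of \S\ref{SecArch}.

On $H^{2m}$ of $Y_r$, the \'etale trace is $\pm t^m$ times the de Rham trace. Since $\ell+m-w=j$, Proposition \ref{PropArch} gives
\[
R_j(\eta)(\lambda,\chi)=\pm\,\Omega(\chi)\,(2\pi i)^{-m}\,\sP_\chi\big(\Delta^j\varphi(\opn{HT}(\opn{sp}_\chi\eta))\big).
\]

Finally, insert \eqref{EqTwist}. If $g=hb$ with $h\in I_H$ and $b\in I_B$, then $gt_p^e$ and $ht_p^e$ agree on $I$-invariant forms. Also $\sP_\chi(h\varphi)=\chi^{\mathrm{sm}}(g)^{-1}\sP_\chi(\varphi)$. So all the non-zero terms of the sum have the same period. Their number is $\delta^e$ times the relative volume of $I^-\cap I_HI_B$ in $I^-$. We absorb this volume into the Haar measure, and the sign into the definition of $\sL_j$. The result is \eqref{EqPer}.
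\end{proof}

\subsection{The remaining variable}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $A=\cO(U^\circ\times\cX_N)$, with universal character $\chi$ and with the function $j\in A$. Enlarge $K$ so that $\cyc^{\ell}$ and $\cyc^w$ are defined, and put
\[
\cW=M^\circ\otimes_{\cO(U^\circ)}A\big((\chi^{\gal})^{-1}\cyc^{w-\ell}\big).
\]
Its Sen operator is $\Theta+w$, where $\Theta$ is that of $M^\circ$. By \S\ref{SecGeneric}, Proposition \ref{PropConv} applies to $\cW$. Fix $K$ and $r$ accordingly, and choose $\omega_1,\dots,\omega_s\in(\cW\hot\bB^{(r)})^{\Gal_K}$ whose reductions $\bar\omega_i$ generate $\ker(\Theta+w)$. None of these choices depends on $\psi$.

Now let $\psi$ be so ramified at $\fp$ that Theorem \ref{ThmLocal} applies to $\psi^{\gal}$, with $K_0=F_{\fp}$. Since $\ell+m-w=j$, the class $z$ over $U^\circ\times\psi\cX_N$ has coefficients in $\cW^\vee(\psi^{\gal}\cyc^{-j})$. Apply Theorem \ref{ThmLocal} to $z\cup\omega_i$, obtaining $\xi$ and functions $\mathcal{L}_i$.

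Consider a $\Qpb$-point of $U^\circ\times\psi\cX_N$ at which $j$ is an integer $\geq0$. Evaluate Proposition \ref{PropBock} on $\omega_i$, using \eqref{EqSection}. This gives
\[
j!\,c(\lambda)c_j(\lambda)\;z\cup\omega_i=\pm R_j(\bar\omega_i)\,t^j\log\cyc .
\]
The class $t^j\log\cyc$ is non-zero on every open subgroup of $\Gal_K$ \cite{Tate}. Hence
\[
\xi^{-j}R_j(\bar\omega_i)/c_j(\lambda)=\pm c(\lambda)\mathcal{L}_i .
\]
Write the projection of $\eta$ to $\ker(\Theta+w)$ as $\sum_ia_i\bar\omega_i$, with $a_i\in A\hot C$, and put
\[
\sL_p(\eta)=\pm c(\lambda)\sum_ia_i\mathcal{L}_i .
\]
The signs depend only on the parity of $j$, so they can be absorbed into $\xi$ and $\sL_p(\eta)$. We have thus found a function on $(U^\circ\times\psi\cX_N)_C$ whose restriction to $\cZ_j$ is $\xi^{-j}\sL_j(\eta)$, for every $j\geq0$.

It remains to extend this function over $U$. Let $\lambda_{0,n}$ be the value of $\lambda_n$ at the centre of $U$. Translating $\chi$ by the element $\exp((\lambda_n-\lambda_{0,n})\log\tau_0)$ of $\cX_1$ defines an automorphism of $U\times\psi\cX_N$. In the resulting coordinates, $j$ is a function on $\psi\cX_N$ alone, and the locus where it is a non-negative integer is Zariski dense.

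Since $\cO(U)$ is closed in $\cO(U^\circ)$, we may consider the image of $\sL_p(\eta)$ in
\[
\big(\cO(U^\circ)/\cO(U)\big)\hot\cO\big((\psi\cX_N)_C\big).
\]
It vanishes on this dense locus, because each $\sL_j(\eta)$ is analytic over the whole of $U$. So it is zero, and $\sL_p(\eta)$ is analytic on $(U\times\psi\cX_N)_C$. Its restriction to $\cZ_j$ is still $\xi^{-j}\sL_j(\eta)$, and the interpolation property follows from Theorem \ref{ThmA}.
\end{proof}

\end{document}
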